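\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\MCM}{\underline{\mathrm{MCM}}^{\mathbb{Z}}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\glw}{\mathsf{gl.width}}
\newcommand{\gla}{\mathsf{gl.amp}}
\newcommand{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ch}{ch}

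\title[Widths and t-structures]{Widths and t-structures in the stable derived categories of graded Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The width of a graded module is the largest difference between the degrees of its minimal generators. In Part I, we classify the standard graded Gorenstein rings whose indecomposable maximal Cohen--Macaulay modules have bounded width. The bound, when it exists, is at most $2$. This settles the two dichotomy conjectures of G\'elinas for commutative isolated singularities, and shows that both fail for non-isolated ones. We also prove them for connected absolutely Koszul Artin--Schelter Gorenstein algebras with a Serre functor of standard form.

In Part II, we construct a bounded t-structure on the Kuznetsov component of every smooth complex Fano variety of index two or three. Index one is due to Kuznetsov, Liu and Perry. It follows that the graded stable derived category of every standard graded Gorenstein isolated singularity of dimension at most $6$ over $\mathbb{C}$ has a bounded t-structure.
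\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded Gorenstein algebra of dimension $d$ over an algebraically closed field $k$, with canonical module $R(a)$. By Buchweitz \cite{Bu}, its graded stable derived category is the stable category $\MCM(R)$ of graded maximal Cohen--Macaulay (MCM) modules. In his thesis \cite{G}, G\'elinas studies this category through the invariant $a$ and the \emph{virtual dimension}
\[
\nu=d-1+a .
\]
We take up two questions that his work leaves open.

\begin{enumerate}[I.]
\item \emph{How complicated is an indecomposable MCM module?} Let $\glw(R)$ be the supremum of the widths of the indecomposable graded MCM modules. G\'elinas conjectures that, for Koszul Gorenstein algebras, $\glw$ is finite exactly when $\nu\le1$ \cite[\S6.3]{G}. He makes a parallel conjecture for the supremum $\gla$ of their amplitudes in his linear t-structure, and proves the case $\nu\le 1$ of that one in the presence of a Serre functor. Betti tables were previously known over quadrics \cite{BEH}, over short Artinian rings \cite{AGW}, over cones of elliptic curves \cite{Pa}, and over two cones of four points \cite[Ch.~3]{G}.

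\item \emph{When does $\MCM(R)$ have a bounded t-structure?} The linear t-structure exists precisely when $R$ is absolutely Koszul, and this can fail \cite{G}. For $a\geq0$, Orlov's theorem \cite{Or} supplies another one. For $a<0$ and an isolated singularity, the category is the Kuznetsov component of the Fano variety $\mathrm{Proj}\,R$, and the problem is harder. Stability conditions, and hence t-structures, are known for Fano threefolds of Picard rank one and cubic fourfolds \cite{BLMS}, for smooth hypersurfaces \cite{ALT}, and for some further families \cite{Wu}. The only result we know for arbitrary Fano varieties is that of Kuznetsov--Liu--Perry \cite{KLP}, which covers $a=-1$.
\end{enumerate}

\subsection*{Overview}
Our first theorem answers question I for commutative rings, with no Koszul hypothesis.

\begin{thmx}\label{A}
Let $R$ be a standard graded Gorenstein algebra which is not regular. Then $\glw(R)<\infty$ if and only if $R$ has an isolated singularity and one of the following holds:
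\begin{enumerate}[i)]
\item $R$ is a quadric hypersurface, or $R\cong k[x]/(x^e)$;
\item $R$ has $h$-vector $(1,c,1)$ with $c\ge2$;
\item $R$ is the hypersurface defined by a binary cubic, a binary quartic or a ternary cubic.
\end{enumerate}
In these cases $\glw(R)=0$ if $d=0$, and $\glw(R)=\nu$ if $d\ge1$. In particular, $\glw(R)\in\{0,1,2,\infty\}$.
\end{thmx}

A single indecomposable of width $3$ thus forces indecomposables of arbitrarily large width. The same method applies to noncommutative Koszul algebras.

\begin{thmx}\label{B}
Let $A$ be a connected, two-sided coherent, Koszul, Artin--Schelter Gorenstein algebra of infinite global dimension. Assume that $\MCM(A)$ has a Serre functor of standard form.
\begin{enumerate}[i)]
\item If $\nu\ge2$, then $\glw(A)=\infty$. If moreover $A$ is absolutely Koszul, then $\gla(A)=\infty$.
\item If $\nu\le1$ and $A$ is absolutely Koszul, then $\glw(A)\le\nu$ and $\gla(A)=0$.
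\end{enumerate}
\end{thmx}

Our last theorem concerns question II.

\begin{thmx}\label{C}
Let $X$ be a smooth Fano variety with $-K_X=rH$, where $H$ is an ample divisor and $1\le r\le3$. If $r=3$, assume $k=\mathbb{C}$. Then
\[
\Db(\coh X)/\thick\big(\OO_X,\OO_X(H),\dots,\OO_X((r-1)H)\big)
\]
has a bounded t-structure, provided that these line bundles form an exceptional collection (which is automatic in characteristic zero).

Consequently, over $\mathbb{C}$, the category $\MCM(R)$ has a bounded t-structure for every standard graded Gorenstein isolated singularity with $a\ge-3$, and for every one with $d\le6$.
\end{thmx}

These theorems stop short of the hardest problems around \cite{G}. They do not decide question II for $a\le-4$. They also do not decide whether connected Artin--Schelter regular algebras of polynomial growth are coherent.

Theorem \ref{A} is in the spirit of the theorem of Happel and Zacharia \cite{HZ} on algebras whose indecomposable complexes have bounded length. Our upper bounds use paths in hereditary derived categories, an idea that goes back to Ringel (see \cite{CR}). Theorem \ref{C} uses the tilts of Happel--Reiten--Smal{\o} \cite{HRS} and the double tilt of Bayer--Macr\`i--Toda \cite{BMT}. Unlike \cite{BLMS}, we do not restrict a heart to the Kuznetsov component. We tilt until the line bundles become simple, and then pass to the quotient.

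\subsection*{Preliminaries}
Modules are graded and finitely presented, and $M(1)_n=M_{n+1}$. In $\MCM(A)$ we write $\Hom$ for stable maps of degree zero. This category is Hom-finite and Krull--Schmidt, and $M[-1]$ is the syzygy of $M$. We represent each object by a module without free summands. For $M\neq0$, let $\lo M$ and $\hi M$ be the least and the greatest degree of a minimal generator, so that the width of $M$ is $\hi M-\lo M$. We have
\begin{gather}
\Hom(M,N)\ne0\ \Longrightarrow\ \lo N\le\hi M, \label{e1}\\
\lo M(-j)=\lo M+j,\qquad \lo M[-1]\ge\lo M+1. \label{e2}
\end{gather}
Let $k^{st}$ be the MCM approximation of $k$. The number of degree $j$ generators in the $i$-th term of the minimal complete resolution of $M$ is
\[
\beta_{i,j}(M)=\dim\Hom(M,k^{st}(-j)[i]).
\]

For a noncommutative $A$ as in Theorem \ref{B}, the integers $d$ and $a$ are defined by $\mathrm{RHom}_A(k,A)\cong k(-a)[-d]$, on either side. A Serre functor is of \emph{standard form} if it is $\Se=(a)[d-1]$ composed with the twist by a graded automorphism of $A$. Such a twist fixes $k^{st}$. We put $\tau=\Se[-1]$. We use the following known results.

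\begin{enumerate}[(P1)]
\item If $R$ is commutative with an isolated singularity, then $(a)[d-1]$ is a Serre functor \cite{IT}. Here an isolated singularity means that $R_{\mathfrak p}$ is regular for every homogeneous prime $\mathfrak p\ne R_{+}$.
\item If $A$ is absolutely Koszul and Gorenstein, the modules with eventually linear resolution form the heart $\HH^{\mathsf{lin}}$ of a bounded t-structure, and $\MCM(A)\cong\Db(\HH^{\mathsf{lin}})$ \cite[Thm.~A]{G}. The heart contains $k^{st}(-j)[j]$ for all $j$. If there is a Serre functor of standard form, then $\HH^{\mathsf{lin}}$ has global dimension $\nu$ \cite[\S5.3]{G}. Amplitudes refer to this t-structure.
\item Quadric hypersurfaces, and Gorenstein rings with $h$-vector $(1,c,1)$ and $c\ge2$, are absolutely Koszul \cite{AIS}, \cite[\S\S5.1, 6.1]{G}.
\item For the isolated singularities in Theorem \ref{A} iii), $\MCM(R)$ is the bounded derived category of a hereditary abelian category. In the order listed, one may take the representations of a $D_4$ quiver \cite{BIY}, the coherent sheaves on a weighted projective line \cite[\S3.3]{G}, and those on an elliptic curve \cite{Or}.
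\end{enumerate}

\part*{Part I. Widths of MCM modules}

\section{Indecomposable objects from Serre duality}

We first show how to produce indecomposable objects that join two distant parts of a triangulated category.

\begin{prop}\label{bridge}
Let $\T$ be a Hom-finite Krull--Schmidt triangulated category with a Serre functor. Let $G,B$ be objects with $G$ indecomposable, and assume that
\[
\Hom(G,B)\ne0,\qquad \Hom(G,\tau^{-l}B[-1])=0\quad\text{for all } l\ge1 .
\]
Then for every $l\ge0$ there is an indecomposable $M_l$ with
\[
\Hom(G,M_l)\ne0\quad\text{and}\quad\Hom(M_l,\tau^{-l}B)\ne0 .
\]
\end{prop}

\begin{proof}
Take $M_0=G$. Suppose that $M=M_l$ has been found, and put $B'=\tau^{-l-1}B$. By Serre duality, $\Hom(B',M[1])\cong\Hom(M,\tau B')^*\ne0$. So there is a triangle
\[
M\xrightarrow{u}E\xrightarrow{v}B'\xrightarrow{h}M[1],\qquad h\ne0 .
\]
Since $\Hom(G,B'[-1])=0$, the map $\Hom(G,M)\to\Hom(G,E)$ is injective. Hence $E$ has an indecomposable summand $E_1$ with $\Hom(G,E_1)\ne0$. Let $\iota:E_1\to E$ and $p:E\to E_1$ be the inclusion and the projection.

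We claim that $v\iota\ne0$. Otherwise $\iota=ug$ for some $g:E_1\to M$, and $pug=1$. As $M$ is indecomposable, $g$ is an isomorphism. Then $u$ is a split monomorphism and $h=0$, a contradiction. We may therefore take $M_{l+1}=E_1$.
\end{proof}

\begin{cor}\label{drift}
Assume that $\MCM(A)$ has a Serre functor. If $\lo\tau^{-l}G\to\infty$ as $l\to\infty$ for some indecomposable $G$, then $\glw(A)=\infty$.
\end{cor}

\begin{proof}
Consider the pairs $(l,i)$ of nonnegative integers with $\Hom(G,\tau^{-l}G[-i])\ne0$. They include $(0,0)$, and by \eqref{e1} and \eqref{e2} there are finitely many. Choose such a pair $(l_0,i_0)$ with $i_0$ maximal. Then Proposition \ref{bridge} applies to $B=\tau^{-l_0}G[-i_0]$. By \eqref{e1}, the resulting indecomposables satisfy
\[
\lo M_l\le\hi G,\qquad \hi M_l\ge\lo\tau^{-l}B .
\]
The last quantity tends to infinity.
\end{proof}

We will mostly take $G=k^{st}$, whose complete resolution is explicit.

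\begin{lem}\label{residue}
Let $A$ be as in Theorem \ref{A} or Theorem \ref{B}, with $\nu\ge0$. Let $F$ and $F'$ be the minimal resolutions of $k$ as a right and as a left module. Then the minimal complete resolution of $k^{st}$ has terms
\[
C_i=F_i\oplus(F'_{d-1-i})^*(a),\qquad i\in\mathbb{Z}.
\]
If $\nu\ge1$, then $k^{st}$ is indecomposable.
\end{lem}

\begin{proof}
The complex $D=(F')^*(a)[d]$ has terms $D_i=(F'_{d-i})^*(a)$ and is quasi-isomorphic to $k$. Choose a quasi-isomorphism $f:F\to D$. Then $C=\mathrm{Cone}(f)[-1]$ is acyclic, has the stated terms, and agrees with $F$ in degrees $i\ge d$. So it is a complete resolution of $k^{st}$.

The generators of $F_i$ have degree at least $i$. Those of $D_i$ have degree at most $i-d-a=i-\nu-1$. Hence $f$ has no unit entries and $C$ is minimal.

The generators of $(F'_{d-1})^*(a)$ have degree at most $-\nu$. For $\nu\ge1$ this gives $\dim\mathrm{End}(k^{st})=\beta_{0,0}(k^{st})=1$.
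\end{proof}

\section{Koszul Gorenstein algebras and Theorem B}

\begin{proof}[Proof of Theorem \ref{B}]
i) Let $G=k^{st}$, which is indecomposable by Lemma \ref{residue}. Since $F$ and $F'$ are linear, the same lemma shows that the generators of $G[-i]$ have degree $i$ or $i-\nu$, for every $i\in\mathbb{Z}$. Now
\[
\tau^{-l}G\cong G(-la)[-l(d-2)],
\]
so $\lo\tau^{-l}G\ge l(\nu-1)-\nu$. Corollary \ref{drift} gives $\glw(A)=\infty$.

Suppose also that $A$ is absolutely Koszul. By (P2), $G\in\HH^{\mathsf{lin}}$ and $\tau^{-l}G\in\HH^{\mathsf{lin}}[-l(\nu-1)]$. So Proposition \ref{bridge} applies with $B=G$. Since $\Hom(G,M_l)\ne0$, the object $M_l$ has cohomology in some degree $\le0$. Since $\Hom(M_l,\tau^{-l}G)\neq0$, it has cohomology in some degree $\ge l(\nu-1)$. Hence $\gla(A)=\infty$.

ii) By (P2), the heart has global dimension $\nu\le1$. So each indecomposable $M$ lies in $\HH^{\mathsf{lin}}[m]$ for some $m$, as G\'elinas observed in \cite[\S5.3]{G}. Thus $\gla(A)=0$. We have $k^{st}(-j)\in\HH^{\mathsf{lin}}[-j]$, so $\beta_{0,j}(M)\ne0$ forces $0\le-j-m\le\nu$. Hence $M$ has width at most $\nu$.
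\end{proof}

The conjectures in \cite[\S6.3]{G} are stated without a Serre functor. In that form both are false.

\begin{exmp}
The ring $R=k[x,y]/(x^2)$ is absolutely Koszul and has $\nu=0$. For $m\ge1$ the ideal $(x,y^m)$ is MCM. It is indecomposable, because it contains a nonzerodivisor and the total quotient ring of $R$ is local. Its minimal resolution is periodic, with differential $\left(\begin{smallmatrix}x&y^m\\0&-x\end{smallmatrix}\right)$. For $m\geq2$ this resolution has two linear strands, beginning in degrees $1$ and $m$. So the ideal has width and amplitude $m-1$.
\end{exmp}

\section{Rings of finite global width and Theorem A}

In this section $R$ is commutative and not regular. Its $h$-vector is $(h_0,\dots,h_s)$, where $s=\nu+1\ge1$. We first treat non-isolated singularities.

\begin{prop}\label{nonisolated}
If $\glw(R)<\infty$, then $R$ has an isolated singularity.
\end{prop}

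\begin{proof}
Put $w=\glw(R)$. Suppose that $R_{\mathfrak p}$ is not regular for some homogeneous prime $\mathfrak p\ne R_+$. Let $M$ be a $d$-th syzygy of $R/\mathfrak p$, and let $N$ be a first syzygy of $M$. Both are MCM, and $M_{\mathfrak p}$ is not free. So $\Ext^1_R(M,N)$ has $\mathfrak p$ in its support, and is therefore nonzero in arbitrarily large degrees $m$. For such $m$ there is a nonsplit sequence of graded MCM modules
\[
0\to N\to E\to M(-m)\to0 .
\]
Let $N$ be generated in degrees $\le b$. Take $m$ so large that $M(-m)$ vanishes in degrees $\le b+w$.

Decompose $E$ into indecomposables, and let $E'$ be the sum of those with a generator of degree $\le b$. The other summands vanish in degrees $\le b$, so $N\subseteq E'$. On the other hand, $E'$ is generated in degrees $\le b+w$. It therefore maps to zero in $M(-m)$, so $E'\subseteq N$. Thus $N=E'$ and the sequence splits, a contradiction.
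\end{proof}

\begin{prop}\label{unbounded}
Let $R$ have an isolated singularity and not be listed in Theorem \ref{A}. Then $\glw(R)=\infty$.
\end{prop}

\begin{proof}
By (P1), $\tau^{-l}G=G(-la)[-l(d-2)]$ for every object $G$. We distinguish three cases.

\emph{Case 1: $R$ is a hypersurface of degree $e$ in $n=d+1$ variables.} Here $a=e-n$ and $[2]\cong(e)$. For any indecomposable $G$ this gives
\[
\tau^{-2}G\cong G\big(e-n(e-2)\big).
\]
The hypersurfaces listed in Theorem \ref{A} are exactly those with $n(e-2)\le e$. For all others, $\lo\tau^{-l}G\to\infty$ and Corollary \ref{drift} applies.

In the remaining cases $R$ has codimension $c\ge2$. The $h$-vector is symmetric and is not $(1,c,1)$. Hence $s\ge3$, that is, $\nu\ge2$.

\emph{Case 2: $c\geq2$ and $d\ge2$.} By \eqref{e2}, $\lo\tau^{-l}G\ge\lo G+l(\nu-1)$ for any indecomposable $G$. Corollary \ref{drift} applies again.

\emph{Case 3: $c\geq2$ and $d\le1$.} Let $e$ be the least degree of a relation in a minimal presentation of $R$. We claim that $e\le s-1$. Indeed, reduction modulo a regular sequence of linear forms shows that $h_j=\binom{c-1+j}{j}$ for $j<e$. If $e\ge s$, then $h_{s-1}>c=h_1$, contradicting symmetry.

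The acyclic closure of $k$ is a minimal resolution \cite[\S6.3]{Av}. It contains the divided powers of a variable of homological degree $2$ and internal degree $e$. Hence $F_{2i}$ has a generator of degree $ie$ for every $i\ge0$. Let $G=k^{st}$. By Lemma \ref{residue}, $G$ is indecomposable, and $G[2i+1-d]$ has a generator of degree $-a-ie$.

Suppose that $w=\glw(R)$ is finite. Then $\lo G[2i+1-d]\ge-a-w-ie$. Given $m\ge0$, take the least $i\geq 0$ with $2i+1-d\ge m$. Then $2i\le m+d$, and \eqref{e2} gives
\[
\lo G[m]\ge-a-w-\tfrac12(m+d)e .
\]
Taking $m=l(2-d)$, we find a constant $C$ with
\[
\lo\tau^{-l}G\ge l\big(a-\tfrac12(2-d)e\big)-C .
\]
The coefficient of $l$ is $s-e$ if $d=0$, and $s-1-e/2$ if $d=1$. Both are positive, so Corollary \ref{drift} gives a contradiction.
\end{proof}

\begin{prop}\label{bounded}
Let $R$ be an isolated singularity listed in Theorem \ref{A}. Then $\glw(R)=0$ if $d=0$, and $\glw(R)=\nu$ if $d\ge1$.
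\end{prop}

\begin{proof}
Let $d=0$. Over $k[x]/(x^e)$ every indecomposable is cyclic. If the $h$-vector is $(1,c,1)$, then a nonfree indecomposable $M$ is killed by the socle $R_2$. Choose a complement $V_j$ to $(R_+M)_j$ in each $M_j$. Then $M=\bigoplus_j(V_j\oplus R_1V_j)$ as a module, so $M$ is generated in one degree.

Let $d\ge1$. The module $F_{d-1}$ has a generator of degree $d-1$, coming from the Koszul complex. If $\nu\ge1$, Lemma \ref{residue} therefore shows that $k^{st}$ is indecomposable, with generators in degrees $0$ and $-\nu$. Hence $\glw(R)\ge\nu$, which is trivially true for $\nu=0$ as well. In cases i) and ii) the reverse inequality follows from (P3) and Theorem \ref{B} ii).

It remains to treat case iii). Let $R$ have degree $e$ in $n$ variables. By (P4), $\MCM(R)\cong\Db(\HH)$ with $\HH$ hereditary. Each indecomposable $Y$ lies in $\HH[m(Y)]$ for a unique integer $m(Y)$. A \emph{path} is a sequence of nonzero maps between indecomposables. The integer $m(Y)$ does not decrease along a path.

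Let $M$ be indecomposable with generators in degrees $j$ and $j+w$. Put $Y=\Se^{-1}k^{st}(-j)$ and $\Psi=\Se\circ(-w)$. Then $\Psi Y=k^{st}(-j-w)$, so $\Hom(M,\Psi Y)\ne0$. By Serre duality, $\Hom(Y,M)\ne0$. Thus there is a path from $Y$ to $\Psi Y$. Applying powers of $\Psi$ and concatenating gives a path from $Y$ to
\[
\Psi^eY=Y\big(e(e-n-w)\big)[e(n-2)]\cong Y[\,n(e-2)-2w\,].
\]
Hence $2w\le n(e-2)$. For $(n,e)=(2,3),(2,4),(3,3)$ this gives $w\le1,2,1$, which is $w\le\nu$ in each case.
\end{proof}

Theorem \ref{A} follows from Propositions \ref{nonisolated}, \ref{unbounded} and \ref{bounded}.

\part*{Part II. Bounded t-structures}

\section{Making line bundles simple and Theorem C}

The next lemma requires no Noetherian hypothesis. An integer-valued additive function takes its place.

\begin{lem}\label{simple}
Let $\HH$ be the heart of a bounded t-structure on a $k$-linear triangulated category $\D$. Let $S_1,\dots,S_r\in\HH$, and let $\delta:K_0(\D)\to\mathbb{Z}$ be a homomorphism. Assume that:
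\begin{enumerate}[i)]
\item $\mathrm{End}(S_i)=k$, and $\Hom(S_i,S_j)=0$ for $i\ne j$;
\item $\delta\ge0$ on $\HH$;
\item $\Hom(E,S_i)=0$ for all $i$, whenever $E\in\HH$ and $\delta(E)=0$.
\end{enumerate}
Then $\D/\thick(S_1,\dots,S_r)$ has a bounded t-structure.
\end{lem}

\begin{proof}
Let $\T\subseteq\HH$ consist of the objects with no nonzero map to any $S_i$. Let $\F$ be the extension closure of the subobjects of the $S_i$. Clearly $\Hom(\T,\F)=0$.

If $E\in\HH$ is not in $\T$, replace it by the kernel of a nonzero map $E\to S_i$. By iii) the image has $\delta>0$, so $\delta$ drops. By ii) this process stops, at a subobject in $\T$ with quotient in $\F$. Thus $(\T,\F)$ is a torsion pair. Its tilt $\HH'=\langle\F[1],\T\rangle$ is the heart of a bounded t-structure \cite{HRS}.

We claim that each $S_i[1]$ is simple in $\HH'$. Let $0\to K\to S_i[1]\to Q\to0$ be exact in $\HH'$, with $Q\ne0$. Taking cohomology in $\HH$ shows that $Q=B[1]$ with $B\in\F$, and gives an exact sequence
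\[
0\to H^{-1}(K)\to S_i\xrightarrow{f}B\to H^0(K)\to0,\qquad H^0(K)\in\T .
\]
Since $0\ne B\in\F$, there is a nonzero map $g:B\to S_j$ for some $j$. Since $H^0(K)\in\T$, we have $gf\ne0$. By i), $gf$ is an isomorphism, so $f$ is a split monomorphism. Hence $H^{-1}(K)=0$, and $H^0(K)$ is a summand of $B$. It thus lies in $\T\cap\F=0$. This proves the claim.

The extension closure $\mathcal S$ of the $S_i[1]$ is therefore a Serre subcategory of $\HH'$. The thick subcategory $\mathcal N=\thick(S_1,\dots,S_r)$ consists of the objects whose $\HH'$-cohomology lies in $\mathcal S$.

It is standard that the t-structure then descends to $\D/\mathcal N$, and we recall why. Let $E\in\D^{\le0}$ and $E'\in\D^{\ge1}$ for the t-structure of $\HH'$. A morphism $E\to E'$ in the quotient is a roof $E\leftarrow E''\to E'$ whose left arrow has its cone in $\mathcal N$. The cohomology of $E''$ in positive degrees lies in $\mathcal S$. So $\tau^{\le0}E''\to E''$ becomes invertible in the quotient. Its composite with $E''\to E'$ is zero, so the morphism vanishes. The truncation triangles and boundedness descend directly.
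\end{proof}

\subsection*{Tilted hearts}
Let $X$ and $H$ be as in Theorem \ref{C}, and put $n=\dim X$. For $\beta\in\mathbb{Q}$ write
\[
v_i^\beta(E)=H^{n-i}\cdot\big(e^{-\beta H}\ch E\big)_i .
\]
Normalise the slope $\mu$ so that $\mu(\OO_X(H))=1$. Let $\coh^\beta X$ be the tilt of $\coh X$ at slope $\beta$. Its objects $E$ are extensions of a sheaf $H^0(E)$ by $H^{-1}(E)[1]$. All Harder--Narasimhan slopes of $H^0(E)$ are $>\beta$, and all those of $H^{-1}(E)$ are $\le\beta$.

On this heart $v_1^\beta\ge0$. Equality holds exactly when $H^0(E)$ is supported in codimension $\ge2$ and $H^{-1}(E)$ is zero or $\mu$-semistable of slope $\beta$.

For $k=\mathbb{C}$ and $\alpha>0$, we use the following facts on \emph{tilt stability} \cite{BMT}, \cite{BMS}, \cite[\S2]{BLMS}. Define
\[
\lambda=\big(v_2^\beta-\tfrac12\alpha^2v_0^\beta\big)/v_1^\beta,
\]
with $\lambda=+\infty$ when $v_1^\beta=0$. Objects of $\coh^\beta X$ have Harder--Narasimhan filtrations for $\lambda$. Each line bundle $\OO_X(jH)$, shifted into $\coh^\beta X$, is $\lambda$-semistable. If $v_1^\beta(E)=0$, then the numerator of $\lambda(E)$ is nonnegative, by the Bogomolov inequality. It vanishes only when $E$ is a sheaf supported in codimension $\ge3$.

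Finally, since $X$ is smooth, a sheaf $T$ supported in codimension $\ge q$ satisfies
\begin{equation}\label{depth}
\Ext^i(T,\OO_X(jH))=0\quad\text{for } i<q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
Put
\[
S_j=\OO_X(jH)[r-1-j],\qquad 0\le j<r .
\]
We check the hypotheses of Lemma \ref{simple}. For $i<j$, the space $\Hom(S_i,S_j)$ is a negative Ext group between sheaves. For $i>j$ it vanishes because the collection is exceptional. So i) holds, and it remains to find $\HH$ and $\delta$.

\emph{The case $r=1$} (due to \cite{KLP}). Take $\HH=\coh X$ and let $\delta$ be the rank.

\emph{The case $r=2$.} Take $\HH=\coh^{1/2}X$ and $\delta=2v_1^{1/2}$. This heart contains $\OO_X[1]$ and $\OO_X(H)$, and $\delta\ge0$ on it. An object with $\delta=0$ is an extension of a sheaf $T$, supported in codimension $\ge2$, by $F[1]$. Here $F$ is zero or $\mu$-semistable of slope $1/2$.

There are no nonzero maps $T\to S_j$, by \eqref{depth}. There are none $F[1]\to\OO_X[1]$, by slopes. There are none $F[1]\to\OO_X(H)$, for degree reasons. So iii) holds.

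\emph{The case $r=3$.} Here $n\geq2$. Take $\beta=1$ and $\alpha=1/2$, and write $v_i=v_i^1$. Put
\[
\delta=8v_2-v_0 .
\]
Then $\delta$ is integer-valued and $\lambda=\delta/8v_1$. Let $\T'\subseteq\coh^1X$ consist of the objects whose Harder--Narasimhan factors all have $\lambda>0$. Let $\F'$ consist of those whose factors all have $\lambda\le0$. Let $\HH=\langle\F'[1],\T'\rangle$ be the tilt. We have $\delta\ge0$ on $\T'$ and $\delta\le0$ on $\F'$, so ii) holds.

The objects $\OO_X[1]$, $\OO_X(H)[1]$ and $\OO_X(2H)$ of $\coh^1X$ are semistable, with
\[
\lambda=-\tfrac38,\qquad+\infty,\qquad\tfrac38
\]
respectively. Hence $S_0=\OO_X[2]$, $S_1=\OO_X(H)[1]$ and $S_2=\OO_X(2H)$ lie in $\HH$.

Now let $E\in\HH$ have $\delta(E)=0$. There is a triangle $F[1]\to E\to T$ with $F\in\F'$, $T\in\T'$ and $\delta(F)=\delta(T)=0$. Each Harder--Narasimhan factor of $T$ has $\delta=0$ and $\lambda>0$, so it has $v_1=0$. Thus $T$ is a sheaf supported in codimension $\ge3$, and $\Hom(T,S_j)=0$ by \eqref{depth}.

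The object $F$ is zero or semistable with $\lambda=0$. Therefore
\[
\Hom(F[1],S_0)=\Hom(F,\OO_X[1])=0 .
\]
Also $\Hom(F[1],S_1)=\Hom(F[1],S_2)=0$, because $F$, $S_1$ and $S_2$ all lie in the heart $\coh^1X$. So iii) holds. This proves the first assertion.

\emph{Gorenstein rings.} Let $R$ be an isolated singularity over $\mathbb{C}$, and put $X=\mathrm{Proj}\,R$. We may assume that $R$ is not regular. If $-3\le a<0$, then $X$ is a smooth Fano variety with $-K_X=rH$, where $r=-a$. Orlov's theorem \cite{Or} identifies $\MCM(R)$ with the quotient just studied.

If $a\ge0$, Orlov's theorem identifies $\MCM(R)$ with the subcategory
\[
\big\langle k,k(-1),\dots,k(1-a),\ \mathrm{R}\Gamma_{\ge a}\Db(\coh X)\big\rangle
\]
of the derived category of graded modules. Let $N$ be a module concentrated in degrees $0,\dots,a-1$, and let $F\in\coh X$. Then $\Hom(N,\mathrm{R}\Gamma_{\ge a}F[i])=0$ for $i\le0$. So these two hearts glue to a bounded t-structure \cite[\S2]{CP}.

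Finally, suppose that $d\le6$ and $a\le-4$. Then $\nu\le1$. So $R$ is either absolutely Koszul by (P3), or the cone over a smooth cubic hypersurface. In the first case use (P2). In the second, $\MCM(R)$ has a Bridgeland stability condition by \cite{ALT}, and hence a bounded t-structure.
\end{proof}

\section{Discussion and questions}

Lemma \ref{simple} places no limit on $r$. The restriction in Theorem \ref{C} comes from $\delta$. The function $j\mapsto\delta(\OO_X(jH))$ must change sign between any two consecutive integers in $\{0,\dots,r-1\}$. Slope stability provides one sign change, and the Bogomolov inequality provides a second. Li's stability conditions \cite{Li} exist on every smooth projective variety, but they are constructed at large volume, where the sign changes are far apart.

\begin{quest}
Does $\MCM(R)$ have a bounded t-structure for every standard graded Gorenstein isolated singularity? Does it always have a Bridgeland stability condition?
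\end{quest}

Corollary \ref{drift} does not use that the algebra is generated in degree one, but the list in Theorem \ref{A} does. For each ring in that list, $\MCM(R)$ is the derived category of a hereditary abelian category.

\begin{quest}
Let $R$ be a Gorenstein isolated singularity with an arbitrary positive grading. Is $\glw(R)$ finite exactly when $\MCM(R)$ is the derived category of a hereditary abelian category?
\end{quest}

\begin{thebibliography}{BLMS}
\bibitem[ALT]{ALT} A. Aravena, P. Liu, J. Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.
\bibitem[Av]{Av} L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166 (1998).
\bibitem[AGW]{AGW} L. Avramov, C. Gibbons, R. Wiegand, work on Betti tables over short Gorenstein algebras, as cited in \cite[\S6.1]{G}.
\bibitem[AIS]{AIS} L. Avramov, S. Iyengar, L. \c{S}ega, \emph{Free resolutions over short local rings}, J. London Math. Soc. 78 (2008).
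\bibitem[BLMS]{BLMS} A. Bayer, M. Lahoz, E. Macr\`i, P. Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
\bibitem[BMS]{BMS} A. Bayer, E. Macr\`i, P. Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016).
\bibitem[BMT]{BMT} A. Bayer, E. Macr\`i, Y. Toda, \emph{Bridgeland stability conditions on threefolds I}, J. Algebraic Geom. 23 (2014).
\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262 (2021).
\bibitem[BEH]{BEH} R.-O. Buchweitz, D. Eisenbud, J. Herzog, \emph{Cohen--Macaulay modules on quadrics}, Lecture Notes in Math. 1273 (1987).
\bibitem[BIY]{BIY} R.-O. Buchweitz, O. Iyama, K. Yamaura, \emph{Tilting theory for Gorenstein $\mathbb{Z}$-graded rings in dimension one}, Forum Math. Sigma 8 (2020).
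\bibitem[CR]{CR} X.-W. Chen, C. M. Ringel, \emph{Hereditary triangulated categories}, J. Noncommut. Geom. 12 (2018).
\bibitem[CP]{CP} J. Collins, A. Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. 14 (2010).
\bibitem[G]{G} V. G\'elinas, \emph{Contributions to the stable derived categories of Gorenstein rings}, Ph.D. thesis, University of Toronto, 2018, arXiv:2610.32074.
\bibitem[HRS]{HRS} D. Happel, I. Reiten, S. Smal{\o}, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).
\bibitem[HZ]{HZ} D. Happel, D. Zacharia, \emph{A homological characterization of piecewise hereditary algebras}, Math. Z. 260 (2008).
\bibitem[IT]{IT} O. Iyama, R. Takahashi, \emph{Tilting and cluster tilting for quotient singularities}, Math. Ann. 356 (2013).
\bibitem[KLP]{KLP} A. Kuznetsov, S. Liu, A. Perry, \emph{Inducing t-structures on semiorthogonal components}, arXiv:2606.26193.
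\bibitem[Li]{Li} C. Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.
\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270 (2009).
\bibitem[Pa]{Pa} A. Pavlov, \emph{Betti tables of maximal Cohen--Macaulay modules over the cones of elliptic normal curves}, Ph.D. thesis, University of Toronto.
\bibitem[Wu]{Wu} D. Wu, \emph{Construction of stability conditions on some Kuznetsov components}, arXiv:2611.02388.
\end{thebibliography}

\end{document}
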